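\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\0}{\Omega}
\newcommand{\jb}{\langle j\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Capillary-gravity waves with piecewise constant vorticity]{An elementary construction of capillary-gravity water waves with piecewise constant vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
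We give a short proof of the theorem of Martin and Matioc on periodic capillary-gravity water waves with piecewise constant vorticity.
The height function is sought as an absolutely convergent Fourier series in the horizontal variable.
The linear theory then reduces to one estimate for an ordinary differential equation and to Dirichlet's principle on an interval, and the waves are obtained by a single application of the implicit function theorem.
No elliptic regularity theory is used, and the construction works for every bounded vorticity function.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:1}

The subject of this paper is the existence of small periodic capillary-gravity waves on a current made up of finitely many layers, each with its own constant vorticity.
Such currents are a simple model for the shear that wind creates near the surface or that friction creates near the bed.
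We refer to \cite{Con11} for the physical background and to \cite{KS08} for numerical computations.

For H\"older continuous vorticity, gravity waves were constructed by Constantin and Strauss \cite{CS04} and capillary-gravity waves by Wahl\'en \cite{W06}.
Gravity waves with discontinuous vorticity were found in \cite{CS11} by means of a weak formulation.
Surface tension complicates this approach because it puts second derivatives into the boundary condition.
Martin and Matioc \cite{MM1} treated piecewise constant vorticity by passing to a diffraction problem.
Their proof uses the elliptic theory of such problems, a Fourier multiplier theorem in H\"older spaces, and a long asymptotic analysis of a Wronskian.
A.-V.~Matioc and B.-V.~Matioc \cite{MM2} then allowed any bounded vorticity.
They rewrite the boundary condition in nonlocal form, find weak solutions by using Schauder theory and the Wronskian analysis of \cite{MM1}, and show by a separate regularity theorem that these are strong solutions with real-analytic streamlines.
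The same scheme covers $L_r$-integrable vorticity for $r>1$, cf.~\cite{MM3}.
For later work on piecewise constant or piecewise smooth vorticity, see \cite{FMW,GWYZ}.

We prove the main theorem of \cite{MM1} by a more direct argument, which rests on two observations.
First, in the height function formulation the vorticity depends only on the vertical variable.
We can therefore work in a Wiener algebra of Fourier series in the horizontal variable whose coefficients are merely bounded.
In this setting the jumps of the vorticity play no role, the curvature term has a trace on the surface, and the only estimate needed follows from the maximum principle on an interval.
Second, the dispersion function is given by a minimum problem.
Using one minimizer as a test function at other values of the parameters yields the transversality condition and excludes all resonances.
Apart from elementary facts on linear differential equations and Banach spaces, the only result we quote in the proof is the analytic implicit function theorem.

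The contribution of this paper is the proof; the existence of the waves is known from \cite{MM1,MM2,MM3}.
Several ingredients have antecedents.
Dividing the equation by the amplitude is the device of Crandall and Rabinowitz \cite{CR71}.
A minimization argument for the linearized problem appears in \cite{CS04}, and the dependence of the dispersion function on the squared wave number is exploited in \cite{MM1,LZ}.
Wiener spaces have been used for other free boundary problems, for instance in \cite{GGS}.
Spaces of functions that are analytic in the horizontal variable are combined with implicit function arguments in \cite{BMV} for Stokes waves and in \cite{DS} for the streamlines of steady channel flows.

Section~\ref{Sec:2} contains the model and the statement of the theorem.
In Section~\ref{Sec:3} we introduce the function spaces and prove the linear estimate.
The dispersion relation is studied in Section~\ref{Sec:4}, and the proof is completed in Section~\ref{Sec:5}.

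\section{The mathematical model and the main result}\label{Sec:2}

\paragraph{\bf The mathematical model}
Consider a two-dimensional inviscid fluid of unit density, seen from a frame that moves with the wave.
The fluid lies between the bed $y=-d$ and the surface $y=\eta(x)$, where $x\in\s:=\R/2\pi\Z$.
Let $\psi$ be the stream function, normalized by $\psi=0$ on the surface and $\psi=-p_0$ on the bed, where $p_0<0$ is the relative mass flux.
If the fluid is everywhere slower than the wave, that is $\psi_y<0$, then the vorticity has the form $\Delta\psi=\gamma(-\psi)$.
Moreover, $(q,p):=(x,-\psi)$ are coordinates that map the fluid domain onto $\0:=\s\times(p_0,0)$.
In terms of the height function $h(q,p):=y+d$, the steady Euler equations and their boundary conditions become
\begin{equation}\label{PB}
\left\{
\begin{array}{rlll}
(1+h_q^2)h_{pp}-2h_ph_qh_{pq}+h_p^2h_{qq}-\gamma(p)h_p^3&=&0&\text{in $\0$},\\[1ex]
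\displaystyle 1+h_q^2+(2gh-Q)h_p^2-2\sigma \frac{h_p^2h_{qq}}{(1+h_q^2)^{3/2}}&=&0&\text{on $p=0$},\\[1ex]
h&=&0&\text{on $p=p_0$},
\end{array}
\right.
\end{equation}
together with
\begin{equation}\label{PBC}
\min_{\ov\0}h_p>0;
\end{equation}
see \cite{CS04} and \cite[Theorem 2.1]{MM3}.
The constants $g>0$ and $\sigma>0$ are the gravitational acceleration and the coefficient of surface tension, and the Bernoulli constant $Q$ is one of the unknowns.
The streamlines are the graphs of the functions $h(\cdot,p)-d$.

With $\Gamma(p):=\int_0^p\gamma(r)\,dr$, the weak form of the first equation of \eqref{PB} is\footnote{The factor $2$ in the denominator is missing, by a misprint, in the arXiv version of \cite{MM1}. Formula \eqref{PB1} is the one used in \cite{MM2,MM3}.}
\begin{equation}\label{PB1}
\int_\0\left(\frac{h_q}{h_p}\phi_q-\Big(\Gamma+\frac{1+h_q^2}{2h_p^2}\Big)\phi_p\right)d(q,p)=0\qquad\text{for all $\phi\in C^1_0(\0)$.}
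\end{equation}

\paragraph{\bf The main result}
The vorticity function is piecewise constant if there are numbers $p_0<p_1<\ldots<p_N=0$ and $\gamma_1,\ldots,\gamma_N\in\R$ such that
\begin{equation}\label{E:GA}
\gamma=\gamma_i\quad\text{on $(p_{i-1},p_i)$},\qquad 1\le i\le N.
\end{equation}
In this case we set $\0_i:=\s\times(p_{i-1},p_i)$.
We write $C^{2-}(\ov\0)=W^2_\infty(\0)$ for the space of functions with Lipschitz continuous gradient.

\begin{thm}\label{MT}
Let $\gamma\in L_\infty((p_0,0))$.
There is an integer $n\geq1$ such that, for each integer $\kappa\geq n$, there is an injective real-analytic curve
\[
(-\e,\e)\ni s\mapsto (Q^s,h^s)\in\R\times C^{2-}(\ov\0)
\]
of solutions of \eqref{PB}--\eqref{PBC} with the following properties.
\begin{itemize}
\item[$(i)$] The boundary conditions hold classically. The first equation of \eqref{PB} holds almost everywhere and in the sense of \eqref{PB1}. The function $h^s(\cdot,p)$ is real-analytic for every $p\in[p_0,0]$.
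\item[$(ii)$] The solution $h^0$ is laminar, that is, independent of $q$. For $s\neq0$ the wave has minimal period $2\pi/\kappa$, has exactly one crest and one trough per period, and is symmetric about the crest line.
\item[$(iii)$] If $\gamma$ satisfies \eqref{E:GA}, then for $1\leq i\leq N$ we have $h^s\in C^\infty(\ov\0_i)$, the first equation of \eqref{PB} holds at every point of $\0_i$, and $s\mapsto h^s\in C^{2+\alpha}(\ov\0_i)$ is real-analytic for every $\alpha\in(0,1)$.
\end{itemize}
\end{thm}

The curves $\cC_k$, $k\geq1$, of \cite[Theorem 2.1]{MM1} are obtained by taking $\kappa=kn$.

\begin{rem}\label{R:0}
As in \cite{MM1}, one can take $n=1$ when condition \eqref{d2} below holds.
\end{rem}

\section{The associated Dirichlet problem}\label{Sec:3}

In what follows $\gamma$ is bounded, $L_\infty$ and $W^m_\infty$ denote spaces over $(p_0,0)$, and $\|\cdot\|$ is the norm of $L_\infty$.
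For $j\in\Z$ and $v\in W^2_\infty$ we set
\[
\jb:=1+|j|,\qquad \|v\|_{(j)}:=\jb^2\|v\|+\jb\|v'\|+\|v''\|.
\]

\paragraph{\bf Laminar flow solutions}
For $\lambda\in J:=(2\max\Gamma,\infty)$ let
\[
a(p):=\sqrt{\lambda-2\Gamma(p)},\qquad H_\lambda(p):=\int_{p_0}^p\frac{dr}{a(r)},\qquad Q(\lambda):=\lambda+2gH_\lambda(0).
\]
Since $aa'=-\gamma$ and $a(0)=\sqrt\lambda$, the pair $(Q(\lambda),H_\lambda)$ solves \eqref{PB}--\eqref{PBC}.
By the binomial series, every power of $a$ is a real-analytic function of $\lambda$ with values in the Banach algebra $W^1_\infty$.
In particular, $\lambda\mapsto H_\lambda\in W^2_\infty$ is real-analytic.
\smallskip

\paragraph{\bf The functional analytic setting}
Fix an integer $\kappa\geq1$.
Let $A$ be the space of real-valued functions
\[
f(q,p)=\sum_{j\in\kappa\Z}f_j(p)e^{ijq}\qquad\text{with}\qquad \|f\|_A:=\sum_{j\in\kappa\Z}e^{|j|}\|f_j\|<\infty.
\]
Because $e^{|j+l|}\leq e^{|j|}e^{|l|}$, this is a Banach algebra.
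A function $f\in A$ is even in $q$ exactly when its coefficients are real, and then $f_j=f_{-j}$.
We use the Banach spaces
\begin{align*}
Y&:=\{f\in A\,:\,\text{$f$ is even in $q$}\},\\
Z&:=\{f\in Y\,:\,\text{$f$ is independent of $p$}\},\\
X&:=\Big\{u\in Y\,:\, u_j\in W^2_\infty,\ u_j(p_0)=0,\ \|u\|_X:=\sum_{j\in\kappa\Z}e^{|j|}\|u_j\|_{(j)}<\infty\Big\}.
\end{align*}
All partial derivatives of order at most two are bounded operators from $X$ to $A$.
So are the traces on $p=0$ of $u$, $u_q$, $u_p$, and $u_{qq}$.
Since $|j|^l\leq l!\,e^{|j|}$, we also have that
\begin{equation}\label{EMB}
\p_q^l:X\to C^{2-}(\ov\0)\quad\text{is bounded for every $l\geq0$.}
\end{equation}

Let $F(h)$ be the left-hand side of the first equation of \eqref{PB}, and let
\[
B(h):=\left[\frac{1+h_q^2}{2h_p^2}+gh-\frac{\sigma h_{qq}}{(1+h_q^2)^{3/2}}\right]_{p=0}.
\]
For $h\in X$ with \eqref{PBC}, problem \eqref{PB} reads $F(h)=0$, $B(h)=Q/2$.
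The map $F:X\to Y$ is a continuous polynomial.
The map $B$, with values in $Z$, is real-analytic near each $H_\lambda$.
Indeed, the traces of $h_p$ and $1+h_q^2$ are positive constants when $h=H_\lambda$, and real powers are analytic near such elements of $A$.
Hence
\[
\cF(\lambda,u):=\big(F(H_\lambda+u),\,B(H_\lambda+u)-Q(\lambda)/2\big)\in Y\times Z
\]
is real-analytic in a neighborhood of $J\times\{0\}$ in $J\times X$, and $\cF(\lambda,0)=0$.
Using $(a^3)'=-3\gamma a$, we find that $\p_u\cF(\lambda,0)=(L_\lambda,T_\lambda)$, where
\begin{align*}
L_\lambda u&:=u_{pp}-3\gamma a^{-2}u_p+a^{-2}u_{qq}=a^{-3}\big((a^3u_p)_p+au_{qq}\big),\\
T_\lambda u&:=\big[gu-\sigma u_{qq}-\lambda^{3/2}u_p\big]_{p=0}.
\end{align*}

\paragraph{\bf The linear estimate}
On the $j$-th Fourier coefficient, $L_\lambda$ acts as the operator
\[
L_{\lambda,j}v:=a^{-3}\big((a^3v')'-j^2av\big).
\]

\begin{lemma}\label{L:1}
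Let $\lambda\in J$.
For all $j\in\Z$, $f\in L_\infty$, and $b\in\R$, the problem
\begin{equation}\label{DP}
L_{\lambda,j}v=f,\qquad v(p_0)=0,\qquad v(0)=b
\end{equation}
has a unique solution $v\in W^2_\infty$.
There is a constant $C$, independent of $j$, $f$, and $b$, such that
\begin{equation}\label{EST}
\|v\|_{(j)}\leq C\big(\|f\|+\jb^2|b|\big).
\end{equation}
\end{lemma}

\begin{proof}
If $f=0$ and $b=0$, then testing with $a^3v$ gives $\int_{p_0}^0(a^3v'^2+j^2av^2)\,dp=0$, so $v=0$.
This proves uniqueness.
The equation is a linear first order system for $(v,a^3v')$ with bounded coefficients, so its solutions with $v(p_0)=0$ form an affine line in $W^2_\infty$.
On this line the affine function $v\mapsto v(0)$ is injective, and therefore onto $\R$.
This proves existence.

For $j=0$, estimate \eqref{EST} follows from the bounded inverse theorem.
Let $j\neq0$ and put $R:=\|f\|+j^2|b|$.
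We claim that
\[
\|v\|\leq M:=\max\{|b|,\,j^{-2}\|a^2f\|\}.
\]
On a component of the set $\{v>M\}$ we would have $(a^3v')'=a(j^2v+a^2f)>0$ almost everywhere, whereas $v'\geq0$ at its left end and $v'\leq0$ at its right end.
Hence $v\leq M$, and in the same way $-v\leq M$.
Thus $j^2\|v\|\leq CR$, and the equation gives $\|(a^3v')'\|\leq CR$.

Every $p\in[p_0,0]$ lies in a subinterval of length $\ell:=|p_0|/|j|$.
By the mean value theorem, this subinterval contains a point where $|v'|\leq2\|v\|/\ell$.
Consequently,
\[
\|a^3v'\|\leq 2\|a^3\|\|v\|/\ell+\ell\|(a^3v')'\|\leq CR/|j|.
\]
Finally, the identity $a^3v''=(a^3v')'+3\gamma av'$ shows that $\|v''\|\leq CR$.
\end{proof}

\section{The dispersion relation}\label{Sec:4}

Let $v_{\lambda,j}=v_{\lambda,-j}$ be the solution of \eqref{DP} with $f=0$ and $b=1$, and define
\[
D(\lambda,j):=g+\sigma j^2-\lambda^{3/2}v_{\lambda,j}'(0).
\]
Then
\begin{equation}\label{SYM}
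L_\lambda(v_{\lambda,j}e^{ijq})=0\qquad\text{and}\qquad T_\lambda(v_{\lambda,j}e^{ijq})=D(\lambda,j)e^{ijq},
\end{equation}
so that $D(\lambda,j)=0$ is the dispersion relation.
The isomorphism $v\mapsto(L_{\lambda,j}v,v(0))$ of Lemma~\ref{L:1} depends analytically on $\lambda$, and hence so does its inverse.
Therefore $v_{\lambda,j}\in W^2_\infty$ and $D(\lambda,j)$ are real-analytic in $\lambda\in J$.
Moreover, \eqref{EST} gives $|v_{\lambda,j}'(0)|\leq C\jb$, so
\begin{equation}\label{LIM}
D(\lambda,j)\to\infty\qquad\text{as $|j|\to\infty$, for each $\lambda\in J$.}
\end{equation}

The remaining properties of $D$ come from Dirichlet's principle for the energy
\[
E_{\lambda,j}(\varphi):=\int_{p_0}^0\big(a^3\varphi'^2+j^2a\varphi^2\big)\,dp.
\]

\begin{lemma}\label{L:2}
If $\varphi\in W^1_\infty$ satisfies $\varphi(p_0)=0$ and $\varphi(0)=1$, then
\begin{equation}\label{VAR}
D(\lambda,j)\geq g+\sigma j^2-E_{\lambda,j}(\varphi),
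\end{equation}
with equality exactly when $\varphi=v_{\lambda,j}$.
\end{lemma}

\begin{proof}
Let $v:=v_{\lambda,j}$.
Integration by parts gives
\[
\int_{p_0}^0(a^3v'\varphi'+j^2av\varphi)\,dp=\lambda^{3/2}v'(0)
\]
for every such $\varphi$, including $\varphi=v$.
Hence $E_{\lambda,j}(\varphi)=\lambda^{3/2}v'(0)+E_{\lambda,j}(\varphi-v)$.
\end{proof}

For $j=0$ the function $a^3v_{\lambda,0}'$ is constant, so
\[
D(\lambda,0)=g-\Big(\int_{p_0}^0a^{-3}\,dp\Big)^{-1}.
\]
The integral is strictly decreasing in $\lambda$ and tends to $0$ as $\lambda\to\infty$.
It tends to $\infty$ as $\lambda\searrow2\max\Gamma$, because $\Gamma$ is Lipschitz continuous.
Thus $D(\cdot,0)$ has a unique zero $\lambda_0\in J$, is negative on $(\lambda_0,\infty)$, and tends to $-\infty$.
By \eqref{LIM}, we can fix an integer $n\geq1$ such that
\begin{equation}\label{CN}
D(\lambda_0,\kappa)>0\qquad\text{for all integers $\kappa\geq n$.}
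\end{equation}

\begin{lemma}\label{L:3}
For each integer $\kappa\geq n$ there is $\lambda_\kappa>\lambda_0$ such that
\[
D(\lambda_\kappa,\kappa)=0\qquad\text{and}\qquad \p_\lambda D(\lambda_\kappa,\kappa)<0.
\]
Moreover, there is $c>0$ such that
\begin{equation}\label{NR}
|D(\lambda_\kappa,j)|\geq c\jb^2\qquad\text{for all $j\in\kappa\Z\setminus\{\pm\kappa\}$.}
\end{equation}
\end{lemma}

\begin{proof}
Since $E_{\lambda,\kappa}\geq E_{\lambda,0}$, Lemma~\ref{L:2} gives $D(\lambda,\kappa)\leq D(\lambda,0)+\sigma\kappa^2$, which tends to $-\infty$ as $\lambda\to\infty$.
In view of \eqref{CN}, the function $D(\cdot,\kappa)$ has a zero $\lambda_\kappa>\lambda_0$.

We now use $v:=v_{\lambda_\kappa,\kappa}$ as the test function in \eqref{VAR}.
The function $\lambda\mapsto D(\lambda,\kappa)+E_{\lambda,\kappa}(v)$ attains its minimum at $\lambda_\kappa$.
Since $\p_\lambda a=1/(2a)$, it follows that
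\[
\p_\lambda D(\lambda_\kappa,\kappa)=-\int_{p_0}^0\Big(\frac{3a}{2}v'^2+\frac{\kappa^2}{2a}v^2\Big)\,dp<0.
\]
Next, $g+\sigma j^2-E_{\lambda_\kappa,j}(v)$ is an affine function of $j^2$ that vanishes at $j^2=\kappa^2$.
So it equals $\beta(j^2-\kappa^2)$ for some $\beta\in\R$, and \eqref{VAR} becomes
\[
D(\lambda_\kappa,j)\geq\beta(j^2-\kappa^2)\qquad\text{for all $j\in\Z$.}
\]
As $D(\lambda_\kappa,0)<0$, the choice $j=0$ shows that $\beta>0$.
This gives \eqref{NR} for $|j|\geq2\kappa$.
The only other case is $j=0$, where $D(\lambda_\kappa,0)\neq0$.
\end{proof}

\begin{rem}\label{R:1}
Let $\lambda=\lambda_0$ and assume that
\begin{equation}\label{d2}
\int_{p_0}^0a(p)\Big(\int_{p_0}^pa^{-3}(r)\,dr\Big)^2dp\leq\frac{\sigma}{g^2}.
\end{equation}
The function $\varphi(p):=v_{\lambda_0,0}(p)=g\int_{p_0}^pa^{-3}\,dr$ then satisfies $E_{\lambda_0,j}(\varphi)\leq g+\sigma j^2$.
For $j\neq0$ it differs from $v_{\lambda_0,j}$, since $L_{\lambda_0,j}\varphi=-j^2a^{-2}\varphi\neq0$.
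Lemma~\ref{L:2} therefore gives \eqref{CN} with $n=1$, which justifies Remark~\ref{R:0}.
\end{rem}

\section{Proof of the main result}\label{Sec:5}

We use the analytic implicit function theorem in the following form, cf.~\cite[Chapter 4]{BT03}.
\emph{Let $U,V$ be real Banach spaces, and let $G$ be a real-analytic map from a neighborhood of $(0,x_0)\in\R\times U$ into $V$.
If $G(0,x_0)=0$ and $\p_xG(0,x_0):U\to V$ is an isomorphism, then there is a real-analytic map $x:(-\e,\e)\to U$ with $x(0)=x_0$ and $G(s,x(s))=0$.}
\smallskip

\paragraph{\bf Construction of the curves}
Fix $\kappa\geq n$, and let $X$, $Y$, $Z$ be the corresponding spaces.
Set
\[
u_\lambda(q,p):=v_{\lambda,\kappa}(p)\cos(\kappa q),\qquad X_0:=\{w\in X\,:\,w_\kappa(0)=0\}.
\]
The map $(s,\lambda,w)\mapsto\cF(\lambda,s(u_\lambda+w))$ is real-analytic near $(0,\lambda_\kappa,0)\in\R\times J\times X_0$ and vanishes for $s=0$.
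It is therefore equal to $s\,\cG(s,\lambda,w)$ with $\cG$ real-analytic.
By \eqref{SYM},
\[
\cG(0,\lambda,w)=(L_\lambda,T_\lambda)(u_\lambda+w)=\big(L_\lambda w,\ T_\lambda w+D(\lambda,\kappa)\cos(\kappa q)\big).
\]
Thus $\cG(0,\lambda_\kappa,0)=0$, and the derivative of $\cG$ with respect to $(\lambda,w)$ at this point is the bounded operator
\begin{equation}\label{DER}
\R\times X_0\ni(\tau,w)\mapsto\big(L_{\lambda_\kappa}w,\ T_{\lambda_\kappa}w+\tau\,\p_\lambda D(\lambda_\kappa,\kappa)\cos(\kappa q)\big)\in Y\times Z.
\end{equation}

We show that \eqref{DER} is bijective.
Let $(f,b)\in Y\times Z$.
Applying Lemma~\ref{L:1} to each Fourier coefficient and summing \eqref{EST}, we obtain $z\in X$ with $L_{\lambda_\kappa}z=f$ and $z(\cdot,0)=0$.
By the same lemma, the solutions $w\in X_0$ of $L_{\lambda_\kappa}w=f$ are precisely the functions
\[
w=z+\sum_{j\in\kappa\Z\setminus\{\pm\kappa\}}\xi_j\,v_{\lambda_\kappa,j}\,e^{ijq},\qquad\text{where $\xi_j=\xi_{-j}\in\R$ and }\sum_je^{|j|}\jb^2|\xi_j|<\infty.
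\]
Put $r:=b-T_{\lambda_\kappa}z\in Z$.
By \eqref{SYM}, the second component of \eqref{DER} equals $b$ if and only if
\[
\tau\,\p_\lambda D(\lambda_\kappa,\kappa)=2r_\kappa\qquad\text{and}\qquad D(\lambda_\kappa,j)\,\xi_j=r_j\quad\text{for $j\in\kappa\Z\setminus\{\pm\kappa\}$}.
\]
By Lemma~\ref{L:3}, these equations determine $\tau$ and the $\xi_j$ uniquely, and \eqref{NR} gives the required summability.
So \eqref{DER} is an isomorphism.

The implicit function theorem now yields a real-analytic curve $s\mapsto(\lambda(s),w(s))$, starting from $(\lambda_\kappa,0)$ at $s=0$, along which $\cG$ vanishes.
Define
\[
Q^s:=Q(\lambda(s)),\qquad h^s:=H_{\lambda(s)}+s\big(u_{\lambda(s)}+w(s)\big).
\]
This curve is real-analytic in $\R\times X$, and hence in $\R\times C^{2-}(\ov\0)$.
It is injective because $s$ is the coefficient of $\cos(\kappa q)$ in $h^s(\cdot,0)$.
We have $F(h^s)=0$ and $B(h^s)=Q^s/2$.
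Since $h^0=H_{\lambda_\kappa}$, condition \eqref{PBC} holds after decreasing $\e$.
\smallskip

\paragraph{\bf Proof of $(i)$}
Write $h=h^s$.
The Fourier coefficients of $h(\cdot,p)$ are $O(e^{-|j|})$, so $h(\cdot,p)$ is real-analytic for every $p$.
As $h\in C^1(\ov\0)$, the boundary conditions hold classically.
The two expressions in parentheses in the identity
\[
\Big(\frac{h_q}{h_p}\Big)_q-\Big(\Gamma+\frac{1+h_q^2}{2h_p^2}\Big)_p=\frac{F(h)}{h_p^3}=0\qquad\text{a.e.\ in $\0$}
\]
are Lipschitz continuous, so integration by parts gives \eqref{PB1}.
\smallskip

\paragraph{\bf Proof of $(ii)$}
The solution $h^0=H_{\lambda_\kappa}$ is laminar.
Every $h^s$ is even and $2\pi/\kappa$-periodic in $q$, and hence symmetric about the lines $q=0$ and $q=\pi/\kappa$.
Its surface values are
\[
h^s(q,0)=H_{\lambda(s)}(0)+s\big(\cos(\kappa q)+\rho(q)\big),\qquad\rho:=w(s)(\cdot,0).
\]
Here $\rho'(0)=\rho'(\pi/\kappa)=0$ by symmetry, and $\max|\rho''|\leq\|w(s)\|_X$.
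For $0<q<\pi/\kappa$ this gives
\[
|\rho'(q)|\leq\|w(s)\|_X\min\Big\{q,\frac\pi\kappa-q\Big\}\leq\frac{\pi}{2\kappa}\|w(s)\|_X\sin(\kappa q)<\kappa\sin(\kappa q),
\]
provided that $\e$ is small.
Thus, for $s\neq0$, the profile is strictly monotone on $[0,\pi/\kappa]$.
It follows that its minimal period is $2\pi/\kappa$, and that it has one crest and one trough per period, both on lines of symmetry.
\smallskip

\paragraph{\bf Proof of $(iii)$}
Assume \eqref{E:GA} and write $h=h^s$.
Almost everywhere in $\0_i$ we have
\begin{equation}\label{HPP}
h_{pp}=\frac{\gamma_ih_p^3+2h_ph_qh_{pq}-h_p^2h_{qq}}{1+h_q^2}.
\end{equation}
For $m\geq0$ let $\cE^m$ be the algebra of functions $f$ with $\p_q^lf\in C^m(\ov\0_i)$ for all $l\geq0$.
It contains the reciprocal of each of its positive elements.
By \eqref{EMB} we have $h\in\cE^1$.
If $h\in\cE^{m+1}$, then $h_q$, $h_p$, $h_{qq}$, and $h_{pq}$ belong to $\cE^m$.
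By \eqref{HPP} so does $h_{pp}$, and therefore $h\in\cE^{m+2}$.
By induction, $h\in C^\infty(\ov\0_i)$, and \eqref{HPP} holds at every point of $\0_i$.

Finally, \eqref{EMB} shows that $h^s$, $h^s_q$, $h^s_p$, $h^s_{qq}$, and $h^s_{pq}$ are real-analytic functions of $s$ with values in the Banach algebra $C^\alpha(\ov\0_i)$.
By \eqref{HPP}, the same is true of $h^s_{pp}$.
Hence $s\mapsto h^s\in C^{2+\alpha}(\ov\0_i)$ is real-analytic.
This completes the proof of Theorem~\ref{MT}.\qed

\end{document}
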